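# Two-Sided Bounds on the Scaling Functions of a Percolative Resistor–Capacitor Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complex conductivity of a square lattice of resistors and capacitors with power law distributed values is determined up to constant factors, uniformly at low frequencies and near the percolation threshold. For all sufficiently large $s$ and $t$, its real and imaginary parts are separately proved to follow the scaling functions $F_\pm$ that McLachlan, Heiss, Chiteme and Wu obtained from a phenomenological equation. This includes the anomalous second order terms, $\omega^{(1+t)/t}$ below $\phi_c$ and $\omega^{1/s}$ above it. The dc limit proves the predicted non-universal conductivity exponent in this range. For identical components the loss is shown to vary as $\omega^2$.

## 1 Introduction

Near its percolation threshold $\phi_c$, the conductivity $\sigma_M$ of a conductor–insulator mixture is described by two exponents, $s$ and $t$, and two scaling functions $F_\pm$ [1]. These functions are usually assumed to be analytic at zero frequency, which makes the loss below $\phi_c$ proportional to $\omega^2$. McLachlan et al. [2] obtained explicit, non-analytic $F_\pm$ from a phenomenological equation. Their loss varies as $\omega^{(1+t)/t}$, and their dielectric constant goes on rising above $\phi_c$, an effect pursued in [3]. We know of no network for which these predictions have been proved.

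Large values of $t$ are commonly attributed to a density $g^{-\alpha}$ of small bond conductances [4]. Scaling and renormalisation arguments predict $t=1/(1-\alpha)$ in two dimensions, once this exceeds the universal value [5]. Such distributions have been studied at finite frequency by effective medium theory [6] and numerically [7], so no priority is claimed for the idea that they affect the dispersion.

Rigorous results are scarcer. Relations between the exponents have been obtained from spectral representations [8]. For identical resistors, the dc exponent was recently determined in high dimensions [9]. On the triangular lattice the resistance exponent of critical clusters is now known to exist, but its value is unknown [10].

The present paper determines $s$, $t$ and all four components $\Re F_\pm$, $\Im F_\pm$, up to constant factors, for a planar network. The first order terms come from a rigorous form of critical path analysis [11]. The second order terms require a new bound on the energy stored in bonds whose conductance is far from the critical one.

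## 2 Theory

We set $\sigma_C=1$ and $h=\sigma_I/\sigma_C$, so that $h=-i\omega$ for a lossless dielectric in suitable units. Let $\phi_c=1/2$ and $\delta=|\phi-\phi_c|$. In the scaling limit, Eqs.(9) and (10) of [2] become

$$F_\pm^{1/t}-(x_\pm/F_\pm)^{1/s}=\pm1,\qquad x_\pm=h/(2\delta)^{s+t},\tag{1}$$

and the proposed conductivity is $(2\delta)^tF_\pm$. The upper sign refers to $\phi>\phi_c$.

Give the bonds of the square lattice independent admittances

$$a=\begin{cases}u^t+h,& u\text{ uniform on }(0,\phi),&\text{with probability }\phi,\\ h/(h+u^s),& u\text{ uniform on }(0,1-\phi),&\text{with probability }1-\phi.\end{cases}\tag{2}$$

A conducting bond is a resistor of the type in [4], with $\alpha=1-1/t$, shunted by a unit capacitor. An insulating bond is a capacitor $u^{-s}$ in series with a unit resistor. At this stage $s$ and $t$ are only parameters of the distribution.

Let $\pi(r,R)$ be the probability, at $\phi_c$, of four alternately open and dual arms between distances $r$ and $R$. There is a finite $\nu\ge1$ such that [12]

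$$\pi(r,R)\ge c\,(r/R)^{2-1/\nu}.\tag{3}$$

We fix such a $\nu$, put $\tau=\min(s,t)$, and consider the conditions

$$\text{(a)}\quad \tau>2\nu,\qquad\qquad\text{(b)}\quad \frac1s+\frac1t+\frac{2\nu}{\tau}<1.\tag{4}$$

Both hold if $\tau>2\nu+2$. The four-arm exponent $5/4$, proved for the triangular lattice [13], would allow every $\nu>4/3$. Then $\tau>8/3$ would suffice for (a) and $\tau>14/3$ for (b). The proofs do not use this value.

We write $X\asymp Y$ if $X/Y$ lies between two positive constants.

**Main result.** Assume (4b). There is an $\omega_0>0$ such that, for all $\delta\le1/4$ and $0<\omega\le\omega_0$, with $x=\omega/\delta^{s+t}$,

$$\begin{array}{lll}
\Re\sigma_M\asymp\delta^t, & -\Im\sigma_M\asymp\delta^t x^{1/s} & (\phi>\phi_c,\ x\le1),\\[2pt]
\Re\sigma_M\asymp\omega^{t/(s+t)}, & -\Im\sigma_M\asymp\omega^{t/(s+t)} & (1\le x\le\infty),\\[2pt]
\Re\sigma_M\asymp\delta^t x^{(1+t)/t},\quad & -\Im\sigma_M\asymp\delta^t x & (\phi<\phi_c,\ x\le1).
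\end{array}\tag{5}$$

The constants depend only on $s$ and $t$. Under (4a) alone all these bounds hold, except possibly the upper bounds containing $x^{1/s}$ and $x^{(1+t)/t}$.

For $\delta>0$, Eq.(5) is equivalent to

$$\Re\sigma_M\asymp\delta^t\,\Re F_\pm(x_\pm),\qquad \Im\sigma_M\asymp\delta^t\,\Im F_\pm(x_\pm).\tag{6}$$

Indeed, Eq.(1) gives $F_+=1+tx_+^{1/s}+\dots$ and $F_-=x_-(1-sx_-^{1/t}+\dots)$ for small arguments, and $F_\pm\sim x_\pm^{t/(s+t)}$ for large ones. Along the negative imaginary axis $\arg F_\pm$ stays strictly between $-\pi/2$ and $0$, because at either limit exactly one term on the left of Eq.(1) would be real. In this sector the derivative of that side with respect to $\log F_\pm$ has positive real part, and $F_\pm$ cannot reach $0$ or $\infty$ at finite non-zero $x_\pm$. The solution therefore continues along the whole axis, with $\Re F_\pm$ and $-\Im F_\pm$ continuous and positive.

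Two standard properties reduce the proof of Eq.(5) to real $h$. First, the map $a\mapsto h/a$ exchanges the two kinds of bond, so planar duality [14] gives

$$\sigma_M(\phi,h;s,t)\,\sigma_M(1-\phi,h;t,s)=h.\tag{7}$$

Second, for $h$ off the negative real axis all admittances lie in the sector between the arguments $0$ and $\arg h$. The function $\sigma_M$ is then analytic and lies in the same sector. Hence [15]

$$\sigma_M=\sigma_{\rm dc}+Bh+\int_{(0,\infty)}\frac{h}{h+\lambda}\,\mu(d\lambda),\qquad \sigma_{\rm dc},\,B,\,\mu\ge0.\tag{8}$$

For real $h>0$ put $P=h\,\partial_h\sigma_M$ and $Q=\sigma_M-P$. Since $\omega^2+\lambda^2\le(\omega+\lambda)^2\le2(\omega^2+\lambda^2)$, Eq.(8) yields

$$Q(\omega)\le\Re\sigma_M(-i\omega)\le2Q(\omega),\qquad P(\omega)\le-\Im\sigma_M(-i\omega)\le2P(\omega).\tag{9}$$

It remains to estimate $P$ and $Q$.

## 3 Method

In this section the conductances $a_b$ are real, independent, identically distributed and bounded away from $0$ and $\infty$. We write $\langle X\rangle$ for the expectation summed over the two bonds of a unit cell, and $\langle X;S\rangle$ for its restriction to an event $S$. Let $\xi$ equal 1 on horizontal bonds and 0 on vertical ones.

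We use the following facts from homogenisation theory [16]. There is a unique stationary, square integrable field $e=\nabla v$ of mean $\xi$ for which $j=ae$ is divergence free. It minimises $\langle ae^2\rangle$ among stationary gradients of that mean. The minimum $\sigma$ is the limiting conductance of large squares. The rotated field $j/\sigma$ solves the same problem for the dual network, whose conductances are $1/a$. For any stationary, square integrable gradient $e$ of mean $\xi$ and any stationary, square integrable, divergence free $j$,

$$\langle ej\rangle=\langle\xi j\rangle.\tag{10}$$

If finitely many bonds are resampled, giving $a',v',j'$, then $z=v-v'$ has finite energy and

$$\sum_b(j-j')_b\,\nabla_bz=0.\tag{11}$$

Finiteness follows by adding a mass term to the corrector equation, since the energy identity bounds $\sum(\nabla z)^2$ uniformly in the mass. Equation (11) follows because, on the square lattice, finitely supported functions are dense among those of finite energy.

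Now give the bonds independent labels $W_b$, uniform on $(-\frac12,\frac12)$, so that $\{W\le0\}$ is critical percolation. Let $L(\eta)$ be the correlation length at density $\frac12\pm\eta$, which is non-increasing in $\eta$. Besides Eq.(3) we need two results from near-critical percolation [17]. The first is

$$\eta L(\eta)^2\pi(1,L(\eta))\asymp1,\qquad \pi(r,R)\asymp\pi(r,\ell)\,\pi(\ell,R)\quad(r\le\ell\le R).\tag{12}$$

The second is exponential decay. A box of side $20n$ contains a path of diameter at least $n$ in $\{W\le-\eta\}$ with probability at most $Ce^{-cn/L(\eta)}$. The same holds for dual paths across $\{W>\eta\}$.

Call a network *steep* if $a_b=a(W_b)$ where, for some $m>0$, $\eta_0\le1/8$ and $\tau>2\nu$,

$$a(w)\ge\Lambda^{-1}m\,q^{\tau}\quad(w\le\eta_0),\qquad a(w)\le\Lambda m\,q^{-\tau}\quad(w\ge-\eta_0),\tag{13}$$

with $q=\max(1,|w|/\eta_0)$. Its dual is also steep, with labels $-W$ and with $1/m$ in place of $m$.

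Write $L=L(\eta_0)$, and let $\mathcal F_b$ denote the labels within distance $2L$ of $b$. We shall prove that every steep network satisfies

$$\sigma\asymp m,\tag{14}$$

$$\mathbb E[e_b^2\mid\mathcal F_b]\le CL^2,\qquad \mathbb E[j_b^2\mid\mathcal F_b]\le Cm^2L^2,\tag{15}$$

$$\langle ae^2;\,a\le ym\rangle+\langle ae^2;\,a\ge m/y\rangle\le Cm\,y^{1-2\nu/\tau}\qquad(0<y\le1).\tag{16}$$

The constants depend only on $\Lambda$ and $\tau$.

**Counting pivotal bonds.** An *$\eta$-configuration* is any set of open bonds containing all those with $W<-\eta$ and none with $W>\eta$. Let $\mathcal A_b(\eta)$ be the event that some $\eta$-configuration has four alternating arms from $b$ to distance $L(\eta)$. This event does not involve $W_b$. We claim that

$$\mathbb P(\mathcal A_b(\eta))\le\frac{C}{\eta L(\eta)^2}\le\frac{C(\eta/\eta_0)^{2\nu}}{\eta L^2}\qquad(\eta_0\le\eta\le\tfrac12).\tag{17}$$

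The second inequality follows from Eqs.(3) and (12). For the first we repeat an argument of Garban, Pete and Schramm [18].

Let $\beta(r,R)$ be the probability that some $\eta$-configuration has four arms between $r$ and $R$. Given such a configuration, switch the bonds between $8r$ and $R/8$ to their critical states, one at a time. Either the arms survive, or a bond with $|W|\le\eta$ is pivotal at some stage. If that bond lies at a distance between $\ell$ and $2\ell$, it has four arms of its own to distance $\ell/4$. Independence in disjoint regions gives

$$\beta(r,R)\le\pi(8r,R/8)+C\eta\sum_\ell \ell^2\beta(1,\ell/4)\,\beta(r,\ell/2)\,\beta(4\ell,R),$$

where $\ell$ is dyadic and $4r\le\ell\le R/8$.

We prove $\beta\le M\pi$ by induction on increasing $R$ and then decreasing $r$, the case $R\le64r$ being trivial. Equations (3) and (12) give $\eta\ell^2\pi(1,\ell)\le C(\ell/L(\eta))^{1/\nu}$. The right hand side above is therefore at most

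$$C\pi(r,R)\left[1+M^3(R/L(\eta))^{1/\nu}\right].$$

For $M\ge2C$ the induction closes as long as $R$ is below a small fixed multiple of $L(\eta)$. As $\beta$ decreases with $R$, Eq.(12) now gives Eq.(17).

**Crossings of low resistance.** For every $\theta>0$ there is a $K\ge2$ with the following property. If $n\ge KL$, then with probability at least $1-\theta$ the rectangle $\mathcal R=[-8n,8n]\times[-2n,2n]$ has a lengthwise crossing with

$$\sum_b 1/a_b\le K(n/L)^2/m.\tag{18}$$

By duality there is, with the same probability bound, a dual crossing with $\sum a_b\le K(n/L)^2m$. The proof counts four-arm bonds along an optimal path, as is done in critical first passage percolation [19].

In $\mathcal R'=[-9n,9n]\times[-3n,3n]$, open all bonds with $W\le-\eta_0$. In the central strip $[-9n,9n]\times[-n,n]$, also open those with $W\le\eta_0$. By exponential decay, the following holds outside an event of probability $Ce^{-cK}$: the strip is crossed lengthwise, and every open excursion from it has diameter below $n$, as does every open path that avoids it. Every open lengthwise crossing of $\mathcal R'$ then contains one of $\mathcal R$.

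Inspect the open bonds in decreasing order of label. Close each one unless this would destroy the last lengthwise crossing of $\mathcal R'$. A single path remains. Each bond $b$ on it was pivotal when inspected, and the open set at that moment was an $\eta$-configuration in $\mathcal R'$ with $\eta=\max(\eta_0,|W_b|)$. If $b\in\mathcal R$, it is at distance at least $n$ from the boundary of $\mathcal R'$, so $\mathcal A_b(\eta)$ occurs.

By Eqs.(13) and (17), the expected resistance of the part of the path in $\mathcal R$ is at most

$$\frac{Cn^2}{mL^2}\int_{-1/2}^{\eta_0}q^{2\nu-\tau-1}\,\frac{dw}{\eta_0}\le\frac{Cn^2}{mL^2}.$$

Markov's inequality gives Eq.(18).

**Proof of Eq.(14).** Take $n=\lceil KL\rceil$. Call a point of $4n\mathbb Z^2$ good if the horizontal and vertical copies of $\mathcal R$ centred there both have crossings obeying Eq.(18). The crossings of neighbouring good points intersect, and goodness has a fixed range of dependence.

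For small $\theta$, an $N\times N$ array therefore contains at least $cN$ disjoint left–right chains of good points, with probability tending to one [20]. Divide a unit current equally among them. Each bond serves a bounded number of chains, so the dissipation is at most $CN^{-2}\cdot N^2/m$. Thomson's principle gives $\sigma\ge cm$, and duality gives the upper bound.

**Proof of Eq.(15).** Rescale so that $m=1$, and put $n_k=16^k\lceil KL\rceil$ for $k\ge0$. Call scale $k$ good if $b$ is surrounded by both of the following:

- a dual circuit $\Gamma^*$ between distances $4n_k$ and $8n_k$, with $\kappa=\sum_{\Gamma^*}a\le C16^{2k}$;
- a circuit $\Gamma$ between distances $16n_k$ and $32n_k$, with $\rho=\sum_\Gamma1/a\le C16^{2k}$.

Each circuit can be built from four crossings. By Eq.(18) the scales are good independently, each with probability at least $1-8\theta$.

Suppose scale $k$ is good, and resample all labels within distance $3n_k$. Let $\Omega$ and $\Omega'$ be the oscillations of $v$ and $v'$ on $\Gamma$. By the maximum principle they also bound the oscillations inside $\Gamma$. Call a bond *inner* if it has an endpoint enclosed by $\Gamma^*$, and *outer* otherwise. Since $je\ge0$ and $j'e'\ge0$, Eq.(11) gives

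$$\sum_{\rm outer}a(\nabla z)^2=-\sum_{\rm inner}(j-j')(e-e')\le\sum_{\rm inner}(je'+j'e).$$

Summation by parts turns $\sum_{\rm inner}je'$ into a sum over the bonds crossing $\Gamma^*$. Each term is the outward component of $j$ times the value of $v'$ at the outer endpoint. These components add up to zero, so a constant may be subtracted from $v'$. The sum is therefore at most $\kappa\Omega\Omega'$, and so is $\sum_{\rm inner}j'e$.

The Cauchy–Schwarz inequality along $\Gamma$ now yields $(\Omega-\Omega')^2\le2\rho\kappa\,\Omega\Omega'$, whence $\Omega\le(2+2\rho\kappa)\Omega'$. It also yields $\Omega'^2\le\rho H_k$, where $H_k$ is the energy of the resampled network within distance $32n_k$. Thus

$$e_b^2\le\Omega^2\le C16^{10k}H_k.$$

The variable $H_k$ is independent of the original labels within distance $3n_k$, which determine $\mathcal F_b$ and the goodness of all smaller scales. By stationarity and Eq.(14), $\mathbb EH_k\le C16^{2k}L^2$. Summing over the first good scale, we get

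$$\mathbb E[e_b^2\mid\mathcal F_b]\le CL^2\sum_k(8\theta)^k16^{12k}.$$

The series converges for $\theta=16^{-13}$. The bound on $j_b$ is the same statement for the dual network.

**Proof of Eq.(16).** Put $\eta_k=\min(2^k\eta_0,\frac12)$. Multiply $a$ by $T\ge1$ where $W<-\eta_k$, and divide it by $T$ where $W>\eta_k$. The network stays steep with the same constants. By Eq.(15) its fields have weak $L^2$ limits $e^k,j^k$ along a sequence $T\to\infty$.

These limits obey Eqs.(10) and (15), and

$$e^k=0\ \ (W<-\eta_k),\qquad j^k=ae^k\ \ (|W|\le\eta_k),\qquad j^k=0\ \ (W>\eta_k).$$

Put $\sigma_k=\langle\xi j^k\rangle$, which equals $\sigma$ once $\eta_k=\frac12$.

The key observation is that $|W_b|\le\eta_k$ and $e^k_b\ne0$ together imply $\mathcal A_b(\eta_k)$. To see this, choose a level strictly between the potentials at the ends of $b$ and not attained at any site. Open the bonds with $W\le\eta_k$ whose ends lie on the same side of that level. This is an $\eta_k$-configuration in which the ends of $b$ lie in different clusters.

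On the boundary of either cluster all non-zero currents have the same sense, and the current in $b$ is non-zero. Current conservation forces both clusters to be infinite, which gives the four arms. By Eq.(17), such a bond $b$ can occur only on an $\mathcal F_b$-measurable event of probability at most

$$C\,2^{2\nu k}/L^2.\tag{19}$$

By Eq.(10), $\sigma_{k+1}-\sigma_k=\langle e^kj^{k+1}-e^{k+1}j^k\rangle$. The integrand vanishes unless $\eta_k<|W|\le\eta_{k+1}$ and $e^{k+1}\ne0$. For positive $W$ it equals $ae^ke^{k+1}$, with $a\le\Lambda m2^{-k\tau}$. For negative $W$ it equals $-j^kj^{k+1}/a$, with $1/a\le\Lambda2^{-k\tau}/m$.

Equations (15) and (19), with the conditional Cauchy–Schwarz inequality, give $|\sigma_{k+1}-\sigma_k|\le Cm2^{-k(\tau-2\nu)}$. Hence

$$|\sigma-\sigma_k|\le Cm\,2^{-k(\tau-2\nu)}.\tag{20}$$

Now let $\hat a=a/2$ where $a\le ym$, and $\hat a=a$ elsewhere. This network is steep with constant $2\Lambda$, so it too obeys Eq.(20). The same reasoning gives

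$$\sigma_k-\hat\sigma_k=\langle(a-\hat a)e^k\hat e^k;\,|W|\le\eta_k\rangle\le Cym\,2^{2\nu k}.$$

Using $e$ as a trial field for $\hat a$, we find

$$\tfrac12\langle ae^2;\,a\le ym\rangle\le\sigma-\hat\sigma\le Cm\,2^{2\nu k}\left(2^{-k\tau}+y\right).$$

The choice $2^k\asymp y^{-1/\tau}$ bounds the first term in Eq.(16). Duality and Eq.(14) bound the second.

## 4 Results and Discussion

We now apply these estimates to the network (2) with real $0<h\le1$, assuming (4a).

**First order terms.** Put $\Delta=\max(\delta,h^{1/(s+t)})$ and suppose $\phi\ge\phi_c$. Let $a(w)$ be the non-increasing function for which $a(W)$ has the distribution (2). Four observations verify Eq.(13), almost everywhere, with $m=\Delta^t$ and $\eta_0=\Delta/8$.

1. Conducting bonds with $u\ge\eta$ have probability at least $\frac12-\eta$. Hence $a(-\eta)\ge\eta^t$.
2. Insulating bonds with $u\ge\eta-\delta$ have probability $\frac12-\eta$. Hence $a(\eta)\le2^sm(\Delta/\eta)^s$ for $\eta\ge2\Delta$.
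3. Take the conducting bonds with $u\ge\Delta/8$ and, if $\Delta>\delta$, also the insulating bonds with $u\le\Delta/4$. They have $a\ge cm$ and total probability at least $\frac12+\eta_0$. Hence $a(\eta_0)\ge cm$.
4. For $\Delta\le1/4$, take the conducting bonds with $u\le\delta+2\Delta$ and the insulating bonds with $u\ge\Delta$. They have $a\le Cm$ and total probability $\frac12+\Delta$. Hence $a(-\eta_0)\le Cm$. For $\Delta>1/4$ this follows from $a\le2$.

Equations (14) and (7) therefore give

$$\sigma_M\asymp\Delta^t\quad(\phi\ge\phi_c),\qquad \sigma_M\asymp h\Delta^{-s}\quad(\phi\le\phi_c).\tag{21}$$

Letting $h\to0$ shows that $t$ and $s$ are the critical exponents of the network. By the minimum principle, $\sigma_M$ decreases in this limit to the conductivity of the diluted resistor network. The prediction $t=1/(1-\alpha)$ of [5] thus holds whenever $1/(1-\alpha)>2\nu$, without logarithmic corrections.

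**Second order terms.** With $x=h/\delta^{s+t}$ and $h$ small, we show that

$$\frac{P}{\sigma_M}\asymp\begin{cases}x^{1/s},&\phi>\phi_c\text{ and }x\le1,\\ 1,&\text{otherwise.}\end{cases}\tag{22}$$

By Eq.(7), $Q/\sigma_M$ at $(\phi;s,t)$ equals $P/\sigma_M$ at $(1-\phi;t,s)$. Equations (9), (21) and (22) then give all of Eq.(5).

In the second case of Eq.(22), Eq.(21) supplies a constant $K>1$ such that $\sigma_M(Kh)\ge2\sigma_M(h)$ for $h\le1/K$. By Eq.(8), $\sigma_M$ is concave and non-negative, so $\sigma_M/(K-1)\le P\le\sigma_M$.

In the first case $m=\delta^t$. Differentiating the minimum energy gives $P=\langle\gamma ae^2\rangle$, where $\gamma=h/a$ on conducting bonds and $\gamma=1-a$ on insulating bonds.

Let $G_b$ be the conductance between the ends of $b$ through the rest of the network. When $b$ alone is resampled, $z$ is the potential of a dipole across $b$, and $e_b-e_b'=(a_b'-a_b)e_b'/(a_b+G_b)$. Hence $J_b=(a_b+G_b)e_b$ does not depend on $a_b$. The mean energy of a bond of conductance $\lambda$, of either kind, is therefore

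$$\mathcal E(\lambda)=\left\langle\frac{\lambda J^2}{(\lambda+G)^2}\right\rangle,\qquad\text{so that}\qquad \frac{\mathcal E(\lambda')}{\mathcal E(\lambda)}\le\max\Big(\frac{\lambda}{\lambda'},\frac{\lambda'}{\lambda}\Big).\tag{23}$$

For the lower bound, Eqs.(14) and (16) give a constant $y_0$ such that the bonds with $y_0m<a<m/y_0$ carry at least half the energy. They have probability at most $C\delta$, so Eq.(23) gives $\mathcal E(m)\ge cm/\delta$.

Put $u_0=\delta x^{1/s}$. Insulating bonds with $u_0/2<u<u_0$ have $a\asymp m$ and $\gamma\asymp1$. Thus $P\ge cu_0\mathcal E(m)\ge cmx^{1/s}$.

For the upper bound, let $f_C$ and $f_I$ be the contributions of the two kinds of bond to the density of $a$. Both are supported in $(h,2)$, and Eq.(2) gives

$$f_C(\lambda)\ge t^{-1}\lambda^{1/t-1}\quad(h<\lambda\le\phi^t),\qquad (1-\lambda)f_I(\lambda)\le h^{1/s}\lambda^{-1-1/s}.$$

Since $h^{1/s}=x^{1/s}m^{1/s+1/t}$, it follows for $h<\lambda\le\phi^t$ that

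$$\frac h\lambda f_C+(1-\lambda)f_I\le Cx^{1/s}\,(m/\lambda)^{1/s+1/t}f_C.$$

Multiply by $\mathcal E(\lambda)$ and integrate, splitting $\lambda<m$ into dyadic intervals. By Eq.(16), this range contributes to $P$ at most

$$Cx^{1/s}m\Big(1+\sum_{k\ge0}2^{k(1/s+1/t+2\nu/\tau-1)}\Big).$$

The series converges under (4b), which is used only here.

For $\lambda>\phi^t$, Eq.(23) compares $\mathcal E(\lambda)$ with its values on $(\phi^t/2,\phi^t)$, where $f_C\ge c$. Hence $\mathcal E(\lambda)\le C\sigma_M$, and this range contributes at most $Ch^{1/s}m\le Cx^{1/s}m$. This proves Eq.(22) and completes the proof of Eq.(5).

**Identical components.** Let $a=1$ with probability $\phi$ and $a=h$ otherwise. For fixed $\phi_c<\phi\le3/4$ this network is steep with $m=1$, $\eta_0=\delta/2$ and $\Lambda=\eta_0^{-\tau}$, uniformly in $h\le1$.

Equation (15) bounds $\partial_h\sigma_M\le\langle e^2\rangle$ from above. Concavity bounds $\partial_h\sigma_M$ from below by its value $1-\phi$ at $h=1$. Thus $P/\sigma_M\asymp h$, and duality with Eq.(9) gives

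$$\Re\sigma_M\asymp\omega^2\qquad(1/4\le\phi<\phi_c),$$

with constants now depending on $\phi$. The loss laws of [1] and [2] are therefore both correct, for different networks.

**The dielectric constant.** The real dielectric constant is proportional to $-\Im\sigma_M/\omega$. Above the crossover region Eq.(5) gives

$$\frac{\Re\epsilon(\phi)}{\Re\epsilon(\phi_c)}\asymp\left(\frac{\phi-\phi_c}{\omega^{1/(s+t)}}\right)^{t-1-t/s}.$$

The exponent is positive. In this network $\Re\epsilon$ therefore grows as a power of $\phi-\phi_c$, and does not fall as $(\phi-\phi_c)^{-s}$.

**Range of validity.** Some restriction on $s$ is unavoidable. By Eq.(8), $-\Im\sigma_M/\omega$ cannot increase with $\omega$. The low frequency law $-\Im\sigma_M\asymp\omega^{1/s}$ is thus impossible in any such resistor–capacitor network when $s<1$. The three-dimensional powders of [2], for which $s=0.47$, lie outside our result.

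We do not expect the conditions (4) to be optimal. Nor have we shown that $\sigma_M/\delta^t$ converges at fixed $x$, or that the constants in Eq.(6) are those proposed in [2].

## 5 Summary and Conclusions

For the network (2) with $\min(s,t)>2\nu+2$ we have proved the following.

i) The critical exponents are exactly $s$ and $t$, and both parts of $\sigma_M$ are of order $\omega^{t/(s+t)}$ in the crossover region.

ii) Below that region, the loss is of order $\omega^{(1+t)/t}(\phi_c-\phi)^{-s-1-s/t}$.

iii) Above it, the imaginary conductivity is of order $\omega^{1/s}(\phi-\phi_c)^{t-1-t/s}$.

The scaling functions of [2] therefore give both parts of the conductivity of a genuine percolation network, within factors independent of frequency and concentration. The corresponding problem in three dimensions remains open.

## References

1. A.L. Efros and B.I. Shklovskii, Phys. Status Solidi B **76**, 475 (1976); J.P. Clerc, G. Giraud, J.M. Laugier and J.M. Luck, Adv. Phys. **39**, 191 (1990).
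2. D.S. McLachlan, W.D. Heiss, C. Chiteme and J. Wu, Phys. Rev. B **58**, 13558 (1998).
3. W.D. Heiss, D.S. McLachlan and C. Chiteme, arXiv:cond-mat/0001261.
4. P.M. Kogut and J.P. Straley, J. Phys. C **12**, 2151 (1979).
5. J.P. Straley, J. Phys. C **15**, 2343 (1982); B.I. Halperin, S. Feng and P.N. Sen, Phys. Rev. Lett. **54**, 2391 (1985); J. Machta, R.A. Guyer and S.M. Moore, Phys. Rev. B **33**, 4818 (1986); O. Stenull and H.K. Janssen, arXiv:cond-mat/0105214.
6. P.M. Hui and D. Stroud, Phys. Rev. B **32**, 7728 (1985) (cited from memory).
7. A.L.R. Bug, G.S. Grest, M.H. Cohen and I. Webman, Phys. Rev. B **36**, 3675 (1987).
8. N.B. Murphy and K.M. Golden, J. Math. Phys. **53**, 063506 (2012).
9. C. Gu, T. Hutchcroft and X. Li, arXiv:2611.30115.
10. I. Đanković, M. Markering, J. Miller and Y. Yuan, arXiv:2604.14122.
11. V. Ambegaokar, B.I. Halperin and J.S. Langer, Phys. Rev. B **4**, 2612 (1971).
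12. C. Garban and J.E. Steif, *Noise Sensitivity of Boolean Functions and Percolation* (Cambridge University Press, 2014), Ch. 6.
13. S. Smirnov and W. Werner, Math. Res. Lett. **8**, 729 (2001).
14. J.B. Keller, J. Math. Phys. **5**, 548 (1964); J.P. Straley, Phys. Rev. B **15**, 5733 (1977).
15. D.J. Bergman, Phys. Rep. **43**, 377 (1978); K. Golden and G. Papanicolaou, Commun. Math. Phys. **90**, 473 (1983); R.L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions* (de Gruyter, 2012), Theorem 6.2.
16. R. Künnemann, Commun. Math. Phys. **90**, 27 (1983); A. Gloria and F. Otto, Ann. Probab. **39**, 779 (2011); A. Faggionato, arXiv:2108.11258.
17. H. Kesten, Commun. Math. Phys. **109**, 109 (1987); P. Nolin, Electron. J. Probab. **13**, 1562 (2008).
18. C. Garban, G. Pete and O. Schramm, J. Eur. Math. Soc. **20**, 1195 (2018), Lemma 8.4.
19. M. Damron, W.-K. Lam and X. Wang, Ann. Probab. **45**, 2941 (2017).
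20. T.M. Liggett, R.H. Schonmann and A.M. Stacey, Ann. Probab. **25**, 71 (1997); H. Kesten, *Percolation Theory for Mathematicians* (Birkhäuser, 1982), Ch. 11.
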